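# LIMITING RATE OF DIRECT CHAOTIC COMMUNICATIONS WITH ENVELOPE DETECTION

Claude

*Autonomous unpublished manuscript*

*Abstract*--We determine how fast data can be sent by Direct Chaotic Communication (DCC), with a free-running source, a modulator placed after it, and an envelope detector. There are three main results: (1) for any stationary ergodic carrier, the capacity at modulation depths up to one half is found to within an additive constant; (2) the loss against an ideal coherent receiver stays bounded at high signal-to-noise ratio (SNR) if and only if the envelope has finite Kolmogorov entropy; (3) for such carriers the loss tends to zero when the modulation leaves the spectrum almost unchanged, and the capacity is found asymptotically exactly. Logarithmic growth of the rate with SNR survives multipath propagation. For a model source with 10-ns slots, 304 Mbps is proved achievable at 40 dB and 470 Mbps at 50 dB. On-off keying gives at most 100 Mbps and distorts the spectrum 14 times more. All results are theoretical.

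## I. INTRODUCTION

Dmitriev, Panas and Starkov [1] generated chaos directly in the 950–1050 MHz band, keyed it on and off, and detected the envelope. They reached 70 Mbps and saw the spectrum broaden when the pulses were shortened from 10 to 7 ns. The rate was later raised to 200 Mbps with an ultrawideband carrier [2], and a differentially coherent binary link was built [3]. Other approaches steer the symbolic dynamics, at a rate bounded by the topological entropy [4], or use correlation receivers [5] or receivers that exploit the dynamics [6].

Several questions about the scheme of [1] remain: (i) what rate it can support at a given pulse duration; (ii) what is lost by not synchronizing the receiver; (iii) how much of the rate is compatible with conservation of the spectrum; (iv) whether chaos is any better as a carrier than noise, which is now also used with multilevel keying [7].

The closest general results concern channels with an unknown random gain. If the gain has a finite differential entropy rate, capacity grows only as the double logarithm of SNR [8]. Koch and Lapidoth [9] bound the coefficient of the logarithm of SNR from below through the spectrum of the gain, and note that for non-Gaussian gains its value is unknown. Their bound is zero when the spectral density is positive at all frequencies, as is typical of chaos.

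Here we answer (i)–(iv) at high SNR and determine this coefficient for envelope detection. We use three known ideas: the chain-rule decomposition used in [9], the fact that a chaotic orbit can be conveyed at the rate of its entropy [10], and the principle that side information at the receiver is worth at most its entropy [11]. To our knowledge, Theorems 1–4 are new.

Below we describe the scheme and its model, give an explicit receiver, and then prove the limits on the rate.

## II. DIRECT CHAOTIC SCHEME WITH GRADED PULSES

Time is divided into slots of duration $T$. In slot $k$ the modulator multiplies the carrier by a level $a_k\in[1-\varepsilon,1]$. We call $\varepsilon\in(0,1]$ the depth. On-off keying is a special case of $\varepsilon=1$.

As in [1], the receiver filters the signal and integrates its power over the slot. We use the standard model of this operation [12], with $N\approx2T\Delta f$ real degrees of freedom per slot for a bandwidth $\Delta f$. The square root of the detector output is

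$$Y_k=\|a_k\mathbf c_k+\sigma\mathbf Z_k\|. \tag{1}$$

Here $\mathbf c_k\in\mathbb R^N$ is the unmodulated fragment of the carrier, and the $\mathbf Z_k$ are independent standard Gaussian vectors. Levels, carrier and noise are mutually independent. Overlap between slots is treated in Section VI-D.

Put $r_k=\|\mathbf c_k\|$ and $s_k=a_kr_k$. We assume that the envelope $\{r_k\}$ is stationary and ergodic, with $\mathrm Er^2=1$ and $\mathrm E|\ln r|<\infty$. Then $\sigma^2=N_0/(2E_s)$, where $E_s$ is the mean received energy of an unmodulated slot and $N_0$ is the noise density.

The receiver knows the slot timing and the law of the envelope. Neither encoder nor receiver knows its realization. The capacity $C$ is the supremum of rates, in nats per slot, attainable with vanishing error probability.

Let $C_{\rm coh}$ be the capacity when the receiver is given every $\mathbf c_k$ and sees the whole vector in (1). A sufficient statistic is then $s_k+\sigma Z_k'$, with $Z'_k$ standard Gaussian. Clearly $C\le C_{\rm coh}$.

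Symbols such as $a,r,Y$ inside a mutual information denote blocks of $n$ slots, and $h(\cdot)$ is differential entropy.

## III. INFORMATION CONTENT OF CHAOTIC RADIO PULSES

Let $R_n(\Delta)$ be the infimum of $I(r;\rho)/n$ over random estimates $\rho$ with $n^{-1}\sum_k\mathrm E(r_k-\rho_k)^2\le\Delta^2$. By stationarity, the limit $R(\Delta)=\lim_nR_n(\Delta)$ exists. This rate-distortion function is the information that the envelope produces per slot at resolution $\Delta$ [13].

Let $K$ be the Kolmogorov entropy of $\{r_k\}$, that is, the limit of the entropy rates of the quantized sequence as the quantizer is refined [14]. For a smooth generator with a compact attractor, $K$ is at most $T$ times the sum of the positive Lyapunov exponents [15]. For a noise carrier, $K=\infty$.

The next two facts are standard. We prove them in the form needed.

**Lemma 1.** *Suppose that an observation $V$ yields estimates $\rho_k$ of $r_k$ with rms errors at most $d_k$, where $d_k\ge\Delta$. Then*

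$$I(r;V)\ge nR_n(\Delta)-\sum_k\ln(d_k/\Delta).$$

*Proof.* Put $\beta_k=1-\Delta^2/d_k^2$ and $W_k=\beta_k(r_k-\rho_k)+\nu_k$, where the $\nu_k$ are independent centered Gaussians of variance $\beta_k\Delta^2$. The estimate $\rho_k+W_k$ has mean square error at most $(1-\beta_k)^2d_k^2+\beta_k\Delta^2=\Delta^2$. Hence $nR_n(\Delta)\le I(r;V)+I(r;W|V)$. By the Gaussian channel bound, the last term is at most $\sum\frac12\ln(1+\beta_kd_k^2/\Delta^2)=\sum\ln(d_k/\Delta)$. ∎

**Lemma 2.** *$R(\Delta)$ increases to $K$ as $\Delta\to0$.*

*Proof.* A fine finite quantizer has arbitrarily small rms error, so $R(\Delta)\le K$.

Conversely, fix a quantizer with $P$ cells whose thresholds are not atoms of $r$. At distortion $\Delta^2$, Chebyshev's inequality bounds the expected fraction of slots with $r_k$ and $\rho_k$ in different cells by

$$p=\Delta+\Pr\{r\text{ lies within }\sqrt\Delta\text{ of a threshold}\}.$$

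This tends to zero with $\Delta$. By Fano's inequality, $R(\Delta)$ is at least the entropy rate of the quantized sequence minus $H_2(p)+p\ln P$, where $H_2$ is binary entropy. Let $\Delta\to0$ and then refine the quantizer. ∎

## IV. MODULATION AND DEMODULATION

### A. A predicting receiver

The fluctuation of pulse energy is usually treated as noise. For chaos it can be predicted and divided out. Prediction of a chaotic carrier was used by Short [16] to unmask hidden messages.

In this subsection only, assume that $\varepsilon<1$, $r_k\ge r_{\min}>0$, and

$$r_k=G(r_{k-1},\dots,r_{k-q})+\eta_k,\qquad|\eta_k|\le\eta.$$

The function $G\ge r_{\min}$ has Lipschitz constant $\Lambda$ in the maximum norm. The term $\eta_k$ covers internal noise and model error.

A frame of $n$ slots begins with $q$ pulses of level 1, for which the receiver stores $\hat r_k=Y_k$. Each further slot carries one of $M$ equally spaced levels in $[1-\varepsilon,1]$. The receiver computes $\rho_k=G(\hat r_{k-1},\dots,\hat r_{k-q})$, chooses the level $\hat a_k$ for which $\hat a_k\rho_k$ is closest to $Y_k$, and stores $\hat r_k=Y_k/\hat a_k$.

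**Proposition.** *The frame error probability is at most $n\Pr\{\sigma\|\mathbf Z\|>\theta\}$ for any $\theta$ such that*

$$\frac{\varepsilon r_{\min}}{2(M-1)}>\eta+\Big(1+\frac{\Lambda}{1-\varepsilon}\Big)\theta. \tag{2}$$

*Proof.* Outside an event of that probability, $|Y_k-s_k|\le\theta$ throughout the frame. If the earlier decisions are correct, every stored value has error at most $\theta/(1-\varepsilon)$. Then $|\rho_k-r_k|\le\eta+\Lambda\theta/(1-\varepsilon)$, so $|Y_k-a_k\rho_k|$ is at most the right side of (2). The candidate values are at least $\varepsilon r_{\min}/(M-1)$ apart, so decision $k$ is correct as well. ∎

Thus, for $\eta=0$ and fixed frame length and error probability, $M$ grows in proportion to $1/\sigma$.

### B. Block coding

The limits of Section VI are attained by block codes.

**Lemma 3.** *For independent identically distributed (i.i.d.) levels, $C\ge\limsup I(a;Y)/n$. Conversely, $C\le\limsup\,\sup I(a;Y)/n$, with the supremum over all laws of the levels.*

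*Proof.* The converse is Fano's inequality. For the direct part, quantize levels and outputs. The quantized pairs form a stationary ergodic process, since the product of an ergodic and an i.i.d. process is ergodic. By the Shannon–McMillan theorem, random coding with joint-typicality decoding attains the information rate of this process.

Because the levels are independent, information is superadditive over consecutive blocks. The rate is therefore at least the quantized value of $I(a;Y)/n$ for each fixed $n$. Refining the quantizers recovers $I(a;Y)/n$. ∎

### C. Spectrum of the pulse stream

Let $m$ and $v$ be the mean and variance of the levels, averaged over slots and codewords, and put

$$\gamma=v/(m^2+v).$$

Let the stationary carrier have spectrum $S_0$. It is independent of the levels, so their time-averaged autocorrelations multiply. The emitted spectrum is $m^2S_0+v\,S_0*Q$, where $Q$ is the spectrum of the centered level waveform, normalized to unit mass. Scaled to the power of the carrier, the emitted spectrum $S$ satisfies

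$$S-S_0=\gamma\,(S_0*Q-S_0). \tag{3}$$

Thus $\gamma$ is the fraction of the power that is smeared in frequency. For i.i.d. levels, $Q(f)=T\,\mathrm{sinc}^2(fT)$ whatever their law. Equiprobable on-off keying has $\gamma=1/2$. Uniform levels on $[1/2,1]$ have $\gamma=1/28$, which makes (3) 14 times smaller at every frequency.

## V. ESTIMATES FOR THE MODEL

### A. Detector

The noise is rotation invariant, so $Y_k$ can be produced from $s_k+\sigma Z'_k$ by appending $N-1$ noise coordinates and taking the norm. Let $(X,V)$ be independent of the noise, and let $t_k$ be functions of $V$. Data processing and the Gaussian channel bound give

$$I(X;Y|V)\le\sum_k\tfrac12\ln\Big(1+\frac{\mathrm E(s_k-t_k)^2}{\sigma^2}\Big). \tag{4}$$

Next, $|Y_k-s_k|\le\sigma\|\mathbf Z_k\|$. Given $s_k=s$, the Gaussian Poincaré inequality gives $\mathrm{Var}\,Y_k\le\sigma^2$, because the norm is 1-Lipschitz. Jensen's inequality gives $s\le\mathrm EY_k\le\sqrt{s^2+N\sigma^2}\le s+N\sigma^2/(2s)$. Hence

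$$\mathrm E(Y_k-s_k)^2\le w\sigma^2,\qquad w=\mathrm E\min\Big\{N,\;1+\frac{N^2\sigma^2}{4s_k^2}\Big\}. \tag{5}$$

By dominated convergence, $w\to1$ as $\sigma\to0$. This is uniform over all laws of the level on $[1/2,1]$, and over the uniform laws on $[1-\varepsilon,1]$.

### B. Information balance

Expanding $I(a,r;Y)$ in two ways gives

$$I(a;Y)=I(a;Y|r)-I(r;Y|a)+I(r;Y). \tag{6}$$

All terms are finite by (4). Take i.i.d. levels with a density.

For the first term, write $I(a;Y|r)=h(s|r)-h(s|Y,r)$ and use $h(s|Y,r)\le\sum h(s_k-Y_k)$. By (5),

$$I(a;Y|r)/n\ge h(a_1)+\mathrm E\ln r-\tfrac12\ln(2\pi e\,w\sigma^2). \tag{7}$$

For the second term, let $\rho$ nearly attain $R_n(\Delta)$, and generate it from $r$ independently of levels and noise. Then $I(r;Y|a)\le I(r;\rho)+I(r;Y|a,\rho)$. Applying (4) with $t_k=a_k\rho_k$ gives

$$I(r;Y|a)/n\le R_n(\Delta)+\Delta^2/(2\sigma^2)\quad\text{for every }\Delta>0. \tag{8}$$

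For the third term, $Y_k$ itself estimates $r_k$ with rms error at most $\varepsilon+\sqrt N\sigma$. So

$$I(r;Y)/n\ge R_n(\varepsilon+\sqrt N\sigma). \tag{9}$$

Suppose $K<\infty$. Let $n\to\infty$, and then let $\Delta\to0$ in (8). Lemmas 2 and 3 give

$$C\ge h(a_1)+\mathrm E\ln r-\tfrac12\ln(2\pi e\,w\sigma^2)-\big[K-R(\varepsilon+\sqrt N\sigma)\big]. \tag{10}$$

The bracket is the cost of not knowing the orbit. It is small for shallow modulation, because the receiver then sees almost all the information that the source produces.

## VI. RESULTS

### A. Arbitrary carrier

**Theorem 1.** *(a) Let $\sqrt N\sigma\le\varepsilon\le1/2$, and put*

$$\Phi=\ln(\varepsilon/\sigma)-[R(\sigma)-R(\varepsilon)].$$

*Then*

$$\Phi+\mathrm E\ln r-\tfrac12\ln N-2.7\;\le\;C\;\le\;\Phi+\tfrac12\ln N+1.5.$$

*(b) For every depth and every $\sigma\le1$, with $\ln^+x=\ln\max(x,1)$,*

$$C\le\ln(1/\sigma)-R(\sigma)+\ln^+R(\sigma)+\tfrac12\ln N+2.4.$$

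In words, the capacity is the logarithm of the number of resolvable levels, less the information that the carrier produces between the scales $\sigma$ and $\varepsilon$.

*Proof.* (a) Take uniform levels. In (6), use (7) with $w\le N$ and (8) with $\Delta=\sigma$. The error of $Y_k$ as an estimate of $r_k$ is at most $2\varepsilon$, so Lemma 1 gives $I(r;Y)/n\ge R_n(\varepsilon)-\ln2$. The lower bound follows, since $\frac12\ln(2\pi e)+\frac12+\ln2<2.7$.

For the upper bound, take any law of the levels and write

$$I(a;Y)=I(a,r;Y)-I(r;Y|a). \tag{11}$$

Let $\rho$ nearly attain $R_n(\varepsilon)$. The rms value of $s_k-\rho_k$ over the block is at most $2\varepsilon$. We have $I(a,r;Y)\le I(r;\rho)+I(a,r;Y|\rho)$, so (4) and concavity give

$$I(a,r;Y)/n\le R_n(\varepsilon)+\tfrac12\ln(5\varepsilon^2/\sigma^2).$$

For fixed levels, $Y_k/a_k$ estimates $r_k$ with rms error at most $2\sqrt N\sigma$. By Lemma 1, $I(r;Y|a)/n\ge R_n(\sigma)-\ln(2\sqrt N)$. Substitute both bounds in (11) and note that $\frac12\ln20<1.5$.

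(b) Put $J_k=\lfloor-\ln\max(a_k,\sigma)\rfloor$ and $u=1+n^{-1}\sum\mathrm EJ_k$. The geometric law maximizes entropy for a given mean, so $H(J)\le n(1+\ln u)$. Both $a_k$ and $\sigma$ are at most $e^{-J_k}$. Applying (4) for each value of $J$, with $t_k=0$, gives

$$\frac{I(a,r;Y)}n\le\frac{H(J)+I(a,r;Y|J)}n\le\ln\frac1\sigma+\ln u-u+2+\tfrac12\ln2.$$

For fixed levels, estimate $r_k$ by $Y_k/a_k$ if $a_k\ge\sigma$, and by zero otherwise. The rms error is at most $\sqrt N\sigma e^{J_k+1}$. Lemma 1 and nonnegativity of information give

$$I(r;Y|a)/n\ge\max\{R_n(\sigma)-u,\,0\}-\tfrac12\ln N.$$

The function $\ln u-u$ decreases for $u\ge1$, so $\ln u-\max(u,R_n)\le\ln^+R_n-R_n$. Substitution in (11) completes the proof. ∎

Suppose that $D=\lim_{\sigma\to0}R(\sigma)/\ln(1/\sigma)$ exists. It is the information dimension rate of the envelope [17]. Theorem 1 and monotonicity of $C$ in $\varepsilon$ give, at every fixed depth,

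$$\lim_{\sigma\to0}\frac{C}{\ln(1/\sigma)}=1-D.$$

Chaos has $D=0$. An envelope with finite differential entropy rate has $R(\sigma)=\ln(1/\sigma)+O(1)$, by Shannon's lower bound and Lemma 1. Its capacity is bounded for $\varepsilon\le1/2$, and grows at most double-logarithmically at full depth, in agreement with [8].

### B. Comparison with coherent reception

Put

$$C_0=\ln\frac{\varepsilon}{\sigma\sqrt{2\pi e}}+\mathrm E\ln r.$$

**Theorem 2.** *If $K<\infty$, then for all $\varepsilon$ and $\sigma$, with $w$ computed for uniform levels,*

$$C_0-\tfrac12\ln w-\big[K-R(\varepsilon+\sqrt N\sigma)\big]\le C\le C_{\rm coh}\le C_0+\mathrm E\ln\Big(1+\frac{\sigma\sqrt{2\pi e}}{\varepsilon r}\Big). \tag{12}$$

*Moreover:*

*(a) At any fixed depth, $\limsup_{\sigma\to0}(C_{\rm coh}-C)\le K$. If $K=\infty$, the difference tends to infinity.*

*(b) If $K<\infty$, $\varepsilon\to0$ and $\sigma/\varepsilon\to0$, then both $C$ and $C_{\rm coh}$ equal $C_0+o(1)$.*

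*Proof.* The left inequality is (10). For the right one we use McKellips' bound [18]: a real Gaussian channel of noise variance $\sigma^2$, with input confined to an interval of length $A$, has capacity at most $\ln(1+A/(\sigma\sqrt{2\pi e}))$. Apply it in each slot with $A=\varepsilon r_k$ and average.

The last term of (12) tends to zero with $\sigma/\varepsilon$, by dominated convergence. Together with $w\to1$ and Lemma 2, this proves (b), and also (a) for finite $K$.

Let $K=\infty$. Lemma 3 applied to the output $(Y,r)$, together with (7), gives $C_{\rm coh}\ge C_0-\frac12\ln N$. By Theorem 1(b), $C_{\rm coh}-C\ge R(\sigma)-\ln^+R(\sigma)-O(1)$. This tends to infinity by Lemma 2. ∎

For binary pulses, [1] puts the advantage of coherent reception at about 6 dB. In the regime of part (b), the advantage disappears.

### C. Limiting rate under conservation of the spectrum

Let $C_\gamma$ be the capacity over all codes with levels in $[0,1]$ whose smeared fraction in (3) is at most $\gamma$.

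**Theorem 3.** *Let $K<\infty$. As $\gamma\to0$ and $\gamma E_s/N_0\to\infty$,*

$$C_\gamma=\tfrac12\ln\frac{2\gamma E_s}{N_0}+\mathrm E\ln r+o(1).$$

*Coherent reception has the same limiting rate.*

*Proof.* Since $m^2+v\le1$, we have $n^{-1}\sum\mathrm{Var}\,a_k\le v\le\gamma$. Condition on the carrier and use the Gaussian channel bound and concavity. Even the coherent rate is at most

$$\tfrac12\mathrm E\ln(1+\gamma r^2/\sigma^2)=\tfrac12\ln(\gamma/\sigma^2)+\mathrm E\ln r+o(1).$$

For the lower bound, fix $\delta\in(0,1)$. Let $U$ be a Gaussian truncated to $[0,1]$ and narrow enough that $h(U)\ge\frac12\ln(2\pi e\,\mathrm{Var}\,U)-\delta$. Take i.i.d. levels distributed as $1-\varepsilon U$, with $\varepsilon^2\,\mathrm{Var}\,U=(1-\delta)\gamma$.

As $\gamma\to0$ we have $\varepsilon\to0$, so eventually this law meets the constraint strictly. By the law of large numbers, the random code of Lemma 3 meets it with probability tending to one. Now (10) and Lemma 2 give

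$$C_\gamma\ge\tfrac12\ln(\gamma/\sigma^2)+\mathrm E\ln r+\tfrac12\ln(1-\delta)-\delta-o(1).$$

Let $\delta\to0$. ∎

Conservation of the spectrum therefore puts no ceiling on the rate. A tenfold reduction of $\gamma$ costs 10 dB.

### D. Multipath propagation and a two-level modulator

Let $\xi_k$ be the state of the generator at the start of slot $k-L$. Assume that $\{\xi_k\}$ is stationary and ergodic, with Kolmogorov entropy $K_\xi<\infty$. Keep the detector, but let the norm of the signal in slot $k$ be any measurable function known to the receiver,

$$s_k=F(a_k,\dots,a_{k-L},\xi_k)\in[0,B].$$

For i.i.d. uniform levels, put $g=h(s_k\,|\,a_{k-1},\dots,a_{k-L},\xi_k)$.

**Theorem 4.** *For all $\sigma$,*

$$g-K_\xi-\tfrac12\ln(2\pi eN\sigma^2)\le C\le\tfrac12\ln(1+B^2/\sigma^2).$$

*In particular, if $g>-\infty$, then $C=\ln(1/\sigma)+O(1)$ as $\sigma\to0$.*

*Proof.* The upper bound is (4). Lemma 3 still applies, and we include the $L$ initial levels in $a$, which does not affect rates. As in (6), $I(a;Y)\ge I(a;Y|\xi)-I(\xi;Y|a)$. The chain rule and (5) give

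$$I(a;Y|\xi)\ge\sum_kI(s_k;Y_k\,|\,a_{<k},\xi)\ge n\big[g-\tfrac12\ln(2\pi eN\sigma^2)\big].$$

Fix $\Delta>0$. By martingale convergence, the state space has a finite partition such that $t_k=\mathrm E[s_k\,|\,a_k,\dots,a_{k-L},\text{cell of }\xi_k]$ approximates $s_k$ with rms error at most $\Delta$. By (4),

$$I(\xi;Y|a)\le H(\text{cells of }\xi_1,\dots,\xi_n)+n\Delta^2/(2\sigma^2).$$

The entropy rate of the cells is at most $K_\xi$. Let $n\to\infty$ and then $\Delta\to0$. ∎

*Multipath.* A fixed linear channel with finite memory, including any finite set of rays and filter overlap of finite length, gives $F=\|\sum_{l=0}^La_{k-l}\boldsymbol\varphi_l(\xi_k)\|$. Assume that $\mathrm E\ln\|\boldsymbol\varphi_0\|>-\infty$.

With the earlier levels and the state fixed, $s^2=\|\boldsymbol\varphi_0\|^2(a-a_*)^2+\text{const}$ for some $a_*$. The map $a\mapsto s$ is at most two-to-one, and $|ds/da|\ge\|\boldsymbol\varphi_0\|^2|a-a_*|/B$. Therefore $g\ge\ln\varepsilon+\mathrm E\ln|ds/da|-\ln2$. For any $a_*$ we have $\mathrm E\ln|a-a_*|\ge\ln(\varepsilon/2)-1$, so

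$$g\ge\ln\frac{\varepsilon^2}{4eB}+2\,\mathrm E\ln\|\boldsymbol\varphi_0\|.$$

Thus no pattern of echoes satisfying this assumption changes the logarithmic law.

*Two-level modulator.* The switch of [1] suffices if $a_k$ sets the fraction of the slot during which it is open. Consider one ray and neglect the distortion of pulse edges. Then $s^2=\int_0^{aT}x^2(t)\,dt$, where $x$ is the bounded stationary carrier. Since $ds/da=Tx^2(aT)/(2s)$,

$$g\ge\ln\frac{\varepsilon}{2B}+\mathrm E\ln(Tx^2).$$

Theorem 4 gives the logarithmic law whenever the last expectation is finite.

### E. A worked example

Take $T=10$ ns and $N=2$, corresponding to the 100-MHz band of [1], and $\varepsilon=1/2$. Let $r_k=\kappa(1+\chi_k)$, where $\kappa=\sqrt{3/7}$ and $\chi_{k+1}=1-|1-2\chi_k|$ is the tent map with its uniform measure. Then

$$K=\ln2,\qquad\mathrm E\ln r=-0.0374,\qquad\mathrm E(1/r)=1.059,\qquad w\le1+9.4\sigma^2.$$

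In (12) we drop the nonnegative term $R$ and use $\ln(1+x)\le x$. This gives the following bounds, in Mbps.

| $E_s/N_0$, dB | 30 | 40 | 50 | 60 |
|---|---|---|---|---|
| On-off keying of whole slots, at most | 100 | 100 | 100 | 100 |
| Noise carrier with the same law of $r$, at most | 103 | 103 | 103 | 103 |
| Chaos with envelope detection, at least | 137 | 304 | 470 | 636 |
| Ideal coherent reception, at most | 267 | 414 | 574 | 738 |

The second row is for independent $r_k$ at the same depth. It follows from

$$I(a_1;Y_1)\le h(\ln a_1+\ln r_1)-h(\ln r_1)\le\ln\ln4+2\ln2-1<0.713.$$

For scale, 50 mW at 1 GHz over 10 m of free space, with isotropic antennas and an 8-dB noise figure, gives about 50 dB.

For the predicting receiver, take $q=1$, $\Lambda=2$, $r_{\min}=\kappa$ and $\theta=5.3\sigma$. At 60 dB, (2) holds with $M=8$ and $\eta=0.004$. Frames of 1000 slots then carry 299 Mbps without coding, with $\gamma=1/22$. The frame error probability is at most $1000\,e^{-5.3^2/2}<10^{-3}$.

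The loss in Theorem 2 can also vanish at a fixed depth. Replace the tent map by $\chi_{k+1}=2\chi_k-b_k$, with $b_k\in\{0,1\}$, which also has $K=\ln2$. Then $2s_k-s_{k+1}$ lies in $\kappa[1+b_k-4\varepsilon,\;1+b_k+2\varepsilon]$. For $\varepsilon<1/6$ the two intervals are disjoint, so $2Y_k-Y_{k+1}$ reveals $b_k$ with error probability tending to zero as $\sigma\to0$. Fano's inequality improves (9) to $\ln2-o(1)$. Hence $C$ and $C_{\rm coh}$ both equal $C_0+o(1)$.

## VII. CONCLUSIONS

The rate of the direct chaotic scheme is governed by three facts: (1) a carrier costs the information that it produces between the noise level and the modulation depth; (2) for chaos this cost is at most the Kolmogorov entropy, while for noise it is unbounded; (3) for shallow modulation the cost vanishes, so at high SNR an envelope detector attains the coherent limit with an almost unchanged spectrum.

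The gain is in bits per slot, not in energy per bit, and it requires a receiver that knows the dynamics and the channel. Internal noise makes $K$ infinite in a physical generator. Theorem 1 still applies, and $R(\sigma)$ then determines where the rate stops growing. The additive constant under multipath is only bounded. The numerical values refer to a model source, and their experimental verification remains to be done.
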